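# Matching 3d N=2 Vortex Ground States and Monopole Operators, at Higher Flux and Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intriligator matched the monopole operators of 3d $\mathcal N=2$ $U(1)_k$ theories with the two extreme states of a tower built from the Fermi zero modes of a unit vortex. We extend the matching to arbitrary flux, and to $U(N_c)_k$ SQCD with flux $(q,\dots,q,0,\dots,0)$. We determine the zero modes of the symmetric vortex exactly in the Chern-Simons coupling. Contrary to earlier counts, $k\neq0$ lifts all of them except the supertranslation-type modes and those of negatively charged matter. The direction of the lifting selects a ground state with the quantum numbers of the monopole operator. In the non-Abelian case this state generally lies inside the tower. We also derive the contribution of the non-normalizable modes, and find that the two SQED vortex multiplets assigned to different Hilbert spaces have a common massless limit.

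## 1. Introduction

In three dimensions, magnetic flux can be carried by a particle or inserted by a local operator. With $\mathcal N=2$ supersymmetry these are BPS vortices and chiral monopole operators, and a Coulomb branch can be viewed as a vortex condensate [1–4]. This picture requires their quantum numbers to agree.

Following [2], Intriligator [1] checked this for $U(1)_k$ with matter of charges $n_i$ and flux $|q_J|=1$. He counted $\sum_i|n_i|$ Fermi zero modes, for any $k$, and matched the top and bottom of their Fock space with monopole operators. Non-normalizable modes were included by prescription, with a tentative interpretation. Non-Abelian groups were left open.

We consider two families, with no superpotential and FI parameter $\zeta>0$:

- **A.** $U(1)_k$ with arbitrary charges $n_i$, in the vacuum where only $Q_1$ condenses ($n_1>0$), with any flux $q_J\geq1$. Here $k_c=\frac12\sum_i n_i|n_i|$, and we set $q=n_1q_J$ and $\ell=N_c=1$.
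- **B.** $U(N_c)_k$ with $N_f\geq N_c$ fundamentals and $\tilde N_f$ antifundamentals, in the color-flavor locked vacuum. The flux $\mathfrak m=(q,\dots,q,0,\dots,0)$ has $\ell$ entries $q\geq1$, so $q_J=\ell q$. Here $k_c=\frac12(N_f-\tilde N_f)$.

We call the components of the uncondensed flavors *spectators*. In B they have charge $n=\pm1$ under the relevant color. Only spectators are given real masses $m_j$.

Let $X_\pm$ be the bare monopole operators with plus or minus the given flux, and let $k_\pm=k\pm k_c$. The charges of $X_+$ (upper signs) and $X_-^\dagger$ (lower signs) are [1–5]

$$
\begin{array}{c|c|c|c|c}
&\text{gauge}&\text{spin}&U(1)_j&U(1)_R\\ \hline
\text{A}&-k_\pm q_J&-\frac12k_\pm q_J^2&\mp\frac12|n_j|q_J&\pm\frac12q_J\sum_i|n_i|\\
\text{B}&-k_\pm\mathfrak m&-\frac12k_\pm\ell q^2&\mp\frac12q_J&\pm q_J\left(\frac{N_f+\tilde N_f}{2}-N_c+\ell\right)
\end{array}\tag{1.1}
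$$

Here $U(1)_j$ rotates one flavor, and all matter scalars have $R=0$. As in [1], any gauge charge is screened, and the spin is that of the screened flux. We compare charges under the unbroken continuous symmetries.

Our results concern the rotationally symmetric vortex.

**1. Zero modes.** At $m_j=0$, the number of Fermi zero modes that vanish at infinity, normalizable or not, is

$$
\begin{array}{c|c|c}
&k=0&k\neq0\\ \hline
\text{A}&q_J\sum_i|n_i|&1+q_J\sum_{n_j<0}|n_j|\\
\text{B}&q_J(N_f+\tilde N_f)&\ell^2+q_J\tilde N_f
\end{array}\tag{1.2}
$$

The last column corrects the counts in [1,7,8].

**2. Matching.** For $k<0$, regulate the spectators by masses of any size with ${\rm sign}\,m_j={\rm sign}\,n_j$. The vortex ground state, with its remaining zero modes filled, has the charges of $X_+$. For $k>0$, with the mass signs reversed and the zero modes empty, it has those of $X_-^\dagger$. For $k=0$, both are obtained, one for each choice of mass signs.

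**3. Non-normalizable modes.** At non-zero mass, each contributes to the charges exactly as an ordinary mode would. At $k=0$ this contribution escapes to spatial infinity as the mass vanishes. In SQED, the multiplets of $X_+$ and $X_-^\dagger$ then tend to the same multiplet.

The matching comes from the following occupation pattern, where $J$ is the spin of a particle in the mode and $\nu$ is the flux seen by a spectator. All occupations are reversed for $k>0$.

$$
\begin{array}{l|c|c|c|c}
\text{modes}&\text{copies}&J&k\neq0&\text{for }k<0\\ \hline
\text{core},\ p=1&\ell^2&-\frac12&\text{zero}&\text{filled}\\
\text{core},\ 2\le p\le q&\ell^2&\frac12-p&\text{lifted}&\text{filled}\\
\text{orientational},\ 1\le p\le q&\ell(N_c-\ell)&p-\frac12&\text{lifted}&\text{empty}\\
\text{spectator},\ 1\le p\le\nu&\text{each }\nu>0&\frac12-p&\text{lifted}&\text{filled}\\
\text{spectator},\ 1\le p\le|\nu|&\text{each }\nu<0&p-\frac12&\text{zero}&\text{filled}
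\end{array}\tag{1.3}
$$

The orientational modes are lifted in the opposite direction to the others. This reproduces the gaugino term in the R-charge (1.1), which the top of the tower misses by $q_J(N_c-\ell)$.

Since [1], vortex quantum mechanics has been studied through its indices for non-Abelian $\mathcal N=2$ theories [12], and through the action of monopole operators for $\mathcal N=4$ [13]. Such work encodes the spins and charges of the modes in (1.3), and we do not claim that list as new. An index does not determine the kernel of the physical Dirac operator or the signs of its lifted levels. The corresponding spectral asymmetry was left uncomputed in [8].

Some lifting is suggested by the magnetic field that a Chern-Simons term induces on the vortex moduli space [9,10], and by the absence of Fermi zero modes in a non-relativistic model [11]. Our analysis holds for every ratio of the Chern-Simons and Higgs masses.

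Like [1], we quantize quadratic fluctuations about the classical vortex. The statements about the Dirac operator are exact. The quadratic approximation is parametrically controlled at weak coupling with the classical mass scales fixed, which for $k\ne0$ means large $|k|$. At small $|k|$, including $k=\mp k_c$, interactions can compete with the splittings, and we do not prove that the level ordering survives them. Section 5 gives an example where it does.

Section 2 sets up the problem. Sections 3 and 4 treat the spectators and the remaining Fermions. Section 5 adds up the charges, and section 6 takes the massless limit. Conventions are in an appendix.

## 2. Preliminaries

### 2.1. The vortex background

Write $z=re^{i\theta}$, $D=D_1-iD_2$ and $\bar D=D_1+iD_2$, so that $\bar D^\dagger=-D$. On neutral fields these are $\partial$ and $\bar\partial$, with $\partial\bar\partial=\Delta$. We absorb the coupling $e$ into the matter fields and define

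$$\kappa=\frac{e^2k}{2\pi},\qquad w=\frac{e^2\zeta}{2\pi}.$$

In A we first rescale the vector multiplet so that $Q_1$ has unit charge. It then winds $q$ times, and spectator $j$ sees flux $\nu=n_jq_J$. In B the vortex is diagonal [17], with an Abelian vortex in colors $a\le\ell$ and the vacuum in the others. Spectator scalars vanish.

With $\rho=|Q|^2$ and $B=F_{12}$, the Abelian vortex obeys [6]

$$A_t=\sigma,\qquad \bar DQ=0,\qquad B=w-\rho+\kappa\sigma,\qquad(-\Delta+2\rho)\sigma=-\kappa B.\tag{2.1}$$

See [14] for existence. Our arguments apply to any smooth solution with $Q=|Q|(r)e^{iq\theta}$ that approaches $\rho=w$, $\sigma=0$ exponentially. For $k=0$, (2.1) gives $\sigma=0$.

Each winding color has classical spin $-\frac12kq^2$ and carries charge $kq$ under the symmetry of its condensed flavor (see the appendix). In A, undoing the rescaling gives spin $-\frac12kq_J^2$.

### 2.2. Signs of the profile functions

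Take $k\ne0$, and set $h=-\kappa\sigma$ and $u=\ln\rho$. Then

$$B=w-\rho-h,\qquad\Delta u=-2B\quad(r>0),\qquad(-\Delta+2\rho+\kappa^2)h=\kappa^2(w-\rho).\tag{2.2}$$

We claim that

$$0<h<w,\qquad B>0,\qquad ru'>0.\tag{2.3}$$

Suppose that $\rho_{\max}>w$. At the maximum of $\rho$ we have $B\ge0$, so $h_{\min}\le w-\rho_{\max}<0$. At the minimum of $h$, (2.2) gives

$$(2\rho+\kappa^2)h_{\min}\ge\kappa^2(w-\rho)\ge\kappa^2h_{\min}.$$

This forces $\rho=0$ there, and then $h_{\min}\ge w$, a contradiction. Hence $\rho\le w$, and the maximum principle gives $h>0$.

Next, $\Delta\rho=|DQ|^2-2\rho B$ implies

$$(-\Delta+2\rho+\kappa^2)B=|DQ|^2+2\rho h.$$

So $B>0$, and therefore $h<w$. Finally, $ru'=2\int_r^\infty B(s)\,s\,ds>0$.

In particular, **$\sigma$ has the sign of $-k$ everywhere.** The core is displaced along the Coulomb direction, toward $X_+$ for $k<0$ and toward $X_-$ for $k>0$.

### 2.3. The Fermion Hamiltonian

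Let $(\lambda,\xi)$ be the spin $(+\frac12,-\frac12)$ components of the gaugino, and $(\psi,\chi)$ those of the matter Fermion. All four have $R=-1$. BPS states are ground states of $P^0-Z$, with $Z$ the central charge. The corresponding one-particle operator is

$$
H\begin{pmatrix}\lambda\\ \xi\\ \psi\\ \chi\end{pmatrix}=
\begin{pmatrix}
\kappa\lambda-D\xi-\sqrt2\,\psi Q^\dagger\\
\bar D\lambda-\kappa\xi-2[\sigma,\xi]+\sqrt2\,\chi Q^\dagger\\
-\sqrt2\,\lambda Q-2(\sigma+m)\psi-D\chi\\
\bar D\psi+\sqrt2\,\xi Q
\end{pmatrix},\tag{2.4}
$$

where $\sigma$ acts in the matter representation. It commutes with

$$J=-i\partial_\theta-(\text{flux seen by the component})\pm\tfrac12.$$

### 2.4. Charges of the Fermi sea

We use the symmetric ordering of [1,2], in which a mode has occupation $o=+\frac12$ when filled and $o=-\frac12$ when empty. A state $\mathcal O|0\rangle$ is assigned the charges of $\mathcal O$. A mode of a field with flavor charge $c$ therefore contributes

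$$\delta(\text{spin})=oJ,\qquad\delta R=o,\qquad\delta(\text{flavor})=-oc.\tag{2.5}$$

As in [1,2], the Bosons contribute only their classical charges. Their fluctuations, including the moduli, are placed in a symmetric Gaussian state.

We also use the standard spectral-flow rule [15]. Under a continuous, symmetric deformation at fixed flux that keeps the bulk gapped, the charges of the sea relative to the vacuum change only when a level crosses the Fermi energy.

## 3. Fermi modes of the spectators

A spectator of charge $n$ decouples from the gauginos, leaving

$$H=\begin{pmatrix}-2M&-D\\ \bar D&0\end{pmatrix},\qquad M=n\sigma+m.\tag{3.1}$$

### 3.1. Zero modes

Let $\mathcal A(r)\,d\theta$ be the gauge field that it sees, so $\mathcal A(0)=0$ and $\mathcal A(\infty)=\nu$. Put $\varphi=\int_0^r\mathcal A\,dr/r$. The regular solutions of $\bar D\psi=0$ and $D\chi=0$ that vanish at infinity are the Aharonov–Casher modes [18]:

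$$\nu>0:\ \ \psi_p=z^{\nu-p}e^{-\varphi},\qquad\quad\nu<0:\ \ \chi_p=\bar z^{|\nu|-p}e^{\varphi},\qquad p=1,\dots,|\nu|.\tag{3.2}$$

They fall off as $r^{-p}$ and have $J=-{\rm sign}(\nu)(p-\frac12)$. The $p=1$ mode is non-normalizable.

Set $m=0$. A zero mode of (3.1) must have $\bar D\psi=0$. For $\nu\le0$ this forces $\psi=0$, so the $\chi_p$ are the only zero modes, and they exist for every $k$.

For $\nu>0$, $\psi$ is a combination of the $\psi_p$, and we must also solve $D\chi=-2n\sigma\psi$. Multiply by $\bar\psi$ and integrate by parts:

$$2n\int\sigma|\psi|^2=-\int\bar\psi\,D\chi=0.\tag{3.3}$$

The boundary term vanishes because $\psi=O(1/r)$ and $\chi\to0$. For $k\ne0$, $\sigma$ has a strict sign, so $\psi=0$ and then $\chi=0$. Thus **positively charged spectators have no zero modes when $k\neq0$.**

In sect. 4 of [1], the $A_0$ term is dropped on the grounds that the component it sources is uniquely determined. Uniqueness holds, but (3.3) obstructs existence. The equations printed there also put the mass on the other spin component, which would move the obstruction to negative charges. The appendix fixes the placement.

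### 3.2. The sea, including the non-normalizable mode

Suppose that $M$ has a fixed sign $\epsilon$, with $\mu=\inf|M|>0$. For $E$ strictly between $0$ and $-2\epsilon\mu$, the diagonal entries of $H-E$ have opposite signs and are bounded away from zero. The off-diagonal part anticommutes with $\tau_3={\rm diag}(1,-1)$. Hence

$$|{\rm Re}\langle\tau_3\Psi,(H-E)\Psi\rangle|\ge c_E\|\Psi\|^2,\qquad c_E>0,$$

and this interval is a spectral gap. The gap adjoins $E=0$, so filling all levels below it gives a ground state.

The gap stays open as we interpolate linearly from $M$ to the constant $m$. It also stays open as we then spread the flux over a region much larger than $1/|m|$. In that limit only the induced Chern-Simons term, of level $\epsilon/2$, contributes to the charges. It gives a particle number $\frac\epsilon2\,d\mathcal A$ in each annulus, and no stress tensor. So

$$N_{\rm sea}=\frac\epsilon2\int d\mathcal A=\frac{\epsilon\nu}2,\qquad J_{\rm sea}=\frac\epsilon2\int(\mathcal A-\nu)\,d\mathcal A=-\frac{\epsilon\nu^2}4.\tag{3.4}$$

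For constant mass these are the known induced charge and angular momentum [15,16].

Since $\sum_{p=1}^{|\nu|}(p-\frac12)=\nu^2/2$, (3.4) is what one obtains by giving **all** $|\nu|$ modes in (3.2) the occupation

$$o=\tfrac12\,\epsilon\,{\rm sign}\,\nu.\tag{3.5}$$

This derives the prescription of [1,2] for the non-normalizable mode.

For the masses in result 2, (2.3) shows that $n\sigma$ and $m$ have the same sign, however small $|m|$ is. Then $o=-\frac12{\rm sign}\,k$, which gives the last two rows of (1.3).

## 4. Fermi modes of the gauginos and the condensed flavors

### 4.1. Reduction to a Hermitian form

The rest of (2.4) splits into blocks $(a,b)$, containing the matrix elements $(\lambda,\xi,\psi,\chi)^a{}_b$ with $a,b\le N_c$. Let $q_a$ be the winding of color $a$. Write $x=(\xi,\psi)$ and define

$$d_0\lambda=(\bar D\lambda,-\sqrt2\,Q_b\lambda),\qquad d_1x=\bar D\psi+\sqrt2\,Q_b\xi,$$

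$$\mathcal M={\rm diag}(-\kappa-2\sigma_a+2\sigma_b,\ -2\sigma_a).$$

Then $d_1d_0=0$, and

$$H(\lambda,x,\chi)=\left(\kappa\lambda+d_0^\dagger x,\ \ d_0\lambda+\mathcal Mx+d_1^\dagger\chi,\ \ d_1x\right).\tag{4.1}$$

The operators

$$T\equiv d_0^\dagger d_0=\bar D^\dagger\bar D+2\rho_b,\qquad d_1d_1^\dagger=\bar D\bar D^\dagger+2\rho_b$$

have no kernel, and their continua start at $2w$. So both are invertible. Let $H_0$ be (4.1) without the $\kappa\lambda$ and $\mathcal Mx$ terms. Its zero modes then lie purely in $x$, and correspond to the classes in $\ker d_1/{\rm im}\,d_0$.

To count these classes, take $x\in\ker d_1$ and put $f=\psi/(\sqrt2Q_b)$. Away from the origin, $x=-d_0f$. In a local holomorphic frame, $f$ is regular up to a polar part $\sum_{p=1}^{q_b}c_pz^{-p}$. Every polar part occurs, as one sees by multiplying it by a cutoff function, and $x\in{\rm im}\,d_0$ exactly when it vanishes. So there is one class for each of the spins

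$$J=q_b-q_a-p+\tfrac12,\qquad p=1,\dots,q_b.\tag{4.2}$$

For $k=0$ we have $H=H_0$. Together with (3.2), this gives the $k=0$ column of (1.2).

For $k\ne0$, define a Hermitian form on $\ker d_1$:

$$
\begin{aligned}
\mathcal Q(x)&=\|d_0^\dagger x\|^2-\kappa\langle x,\mathcal Mx\rangle\\
&=\|d_0^\dagger x\|^2+\int\left[(\kappa^2-2h_a+2h_b)|\xi|^2-2h_a|\psi|^2\right].
\end{aligned}\tag{4.3}
$$

In $H\Psi=0$, the first and last equations say that $\lambda=-d_0^\dagger x/\kappa$ and $x\in\ker d_1$. The middle one has a solution $\chi$, necessarily unique, exactly when $d_0\lambda+\mathcal Mx$ is orthogonal to $\ker d_1$. This is the condition $\mathcal Q(y,x)=0$ for all $y\in\ker d_1$. Hence

$$\ker H\cong\ker\mathcal Q.\tag{4.4}$$

These blocks are gapped in the vacuum, so any zero mode that vanishes at infinity is normalizable.

### 4.2. The sign of $\mathcal Q$ fixes the occupation

Replace $\mathcal M$ by $\mathcal M-s\,{\rm sign}\,\kappa$, with $s\ge0$. This changes $\mathcal Q$ to $\mathcal Q+s|\kappa|\|x\|^2$. In the vacuum that form is strictly positive, so the continuum stays away from zero energy.

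By (4.4), a level crosses zero at $s>0$ exactly when $-s|\kappa|$ is an eigenvalue of $\mathcal Q$. At a crossing,

$$\frac{dE}{ds}=-{\rm sign}(\kappa)\frac{\|x\|^2}{\|\Psi\|^2}\ne0.$$

So there is one crossing for each negative direction of $\mathcal Q$, and all go the same way.

For large $s$, the deformed $\mathcal M$ has the sign of $-\kappa$ everywhere. Now scale both mass terms in (4.1) by $t\in(0,1]$. Let $\Gamma$ be $+1$ on $\lambda,\chi$ and $-1$ on $x$; it anticommutes with $H_0$. For a zero mode, ${\rm Re}\langle\Gamma\Psi,H\Psi\rangle=0$ forces $\lambda=x=0$, and then $\chi=0$. The same argument keeps the vacuum gapped, so no further crossing occurs.

As $t\to0$, the non-zero levels are paired by $\Gamma$ and carry no net charge. The modes (4.2) approach zero with energies of sign $-{\rm sign}\,\kappa$. Following the deformation back to $H$ gives, in a sector containing one of these modes,

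$$
\begin{aligned}
\mathcal Q\text{ positive definite}:&\quad o=+\tfrac12\,{\rm sign}\,k,\\
\mathcal Q\text{ non-degenerate with one negative direction}:&\quad o=-\tfrac12\,{\rm sign}\,k,\\
\mathcal Q\ge0\text{ with one null direction}:&\quad\text{a zero mode},\ o=\pm\tfrac12.
\end{aligned}\tag{4.5}
$$

A sector containing none of the modes (4.2) contributes nothing if $\mathcal Q$ is positive there.

### 4.3. Blocks with one winding color

If $(q_a,q_b)=(0,q)$, then $h_a=0$ and

$$\mathcal Q=\|d_0^\dagger x\|^2+\int(\kappa^2+2h)|\xi|^2.$$

This vanishes only if $\xi=0$ and $\bar Q\psi=0$, so it is positive definite. With (4.2) and (4.5), this gives the orientational row of (1.3).

If $(q_a,q_b)=(q,0)$, there are no poles and $\rho_b=w$. Expanding $\|Tf\|^2$ gives

$$\mathcal Q(d_0f)=\|\bar D^\dagger\bar Df\|^2+\int\left[(4w+\kappa^2-2h)|\bar Df|^2+4w(w-h)|f|^2\right].$$

This is positive because $h<w$. These blocks contribute nothing.

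### 4.4. Blocks with two winding colors: regular $f$

Each of the $\ell^2$ blocks with $q_a=q_b=q$ is a copy of the Abelian problem. Here $f$ is neutral, $T=-\Delta+2\rho$, and

$$\mathcal Q=\int_{r>0}\left[|Tf|^2+\kappa^2|\bar\partial f|^2-4\rho h|f|^2\right].\tag{4.6}$$

For regular $f$, integration by parts gives $\mathcal Q=\langle f,(K^{-1}-V)f\rangle$, where

$$K=T^{-1}(T+\kappa^2)^{-1},\qquad V=2\rho(\kappa^2+2h).$$

By the maximum principle, $K$ has a positive integral kernel, both on the plane and in each radial sector.

Positivity of this form amounts to linear stability of the symmetric solution of (2.2). We obtain it by the familiar device of acting with a dilatation, which appears at first order in $\kappa$ in [9]. Define

$$Y=ru',\qquad\tilde Y=r(\kappa^2u-2h)'.$$

Both are smooth and decay exponentially, and $Y>0$. From (2.2), $\Delta(\kappa^2u-2h)=-4\rho h$. Using $\Delta\,r\partial_r=(r\partial_r+2)\Delta$, we find

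$$(T+\kappa^2)Y=\tilde Y+4B,\qquad T\tilde Y=VY+8\rho h.\tag{4.7}$$

By (2.3), it follows that $KVY<Y$ pointwise. For $S=V^{1/2}KV^{1/2}$ and $g\neq0$, the Schur test then gives

$$\langle g,Sg\rangle\le\int|g|^2\,\frac{KVY}{Y}<\|g\|^2.$$

The essential spectrum of $S$ is that of the vacuum, and ends at $\kappa^2/(\kappa^2+2w)<1$. Hence $\|S\|<1$, and

$$K^{-1}-V\ge(1-\|S\|)K^{-1}>0.\tag{4.8}$$

So $\mathcal Q$ is positive on ${\rm im}\,d_0$. In the sector $J=\frac12-p$, with $1\le p\le q$, this subspace has codimension one. It remains to find one sign for each $p$.

### 4.5. Blocks with two winding colors: the poles

Take $f=F(r)e^{-ip\theta}$. Let $F_0$ be the decaying solution of the radial equation $TF_0=0$. It has no zeros and cannot be regular at the origin, so we may normalize it to be positive, with $F_0\sim r^{-p}$. Since $\rho\sim r^{2q}$, the function $V^{1/2}F_0$ is square integrable.

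Because $\|S\|<1$, we can define

$$F=\sum_{n\ge0}(KV)^nF_0,\qquad\Lambda=(T+\kappa^2)^{-1}VF.\tag{4.9}$$

**Both $F$ and $\Lambda$ are positive.** They decay exponentially and satisfy

$$TF=\Lambda,\qquad(T+\kappa^2)\Lambda=VF.$$

These are the Euler–Lagrange equations of (4.6) for regular variations. So $x_p=-d_0f$ is $\mathcal Q$-orthogonal to ${\rm im}\,d_0$, and the sign we need is that of $\mathcal Q(x_p)$.

Write the equations in first-order form, with the left column defining $\alpha$ and $G$:

$$
\begin{aligned}
F'+\frac prF&=\alpha,&\qquad\alpha'-\frac{p-1}r\alpha&=2\rho F-\Lambda,\\
\Lambda'+\frac pr\Lambda&=G-\kappa^2\alpha,&G'-\frac{p-1}rG&=2\rho(\Lambda-2hF).
\end{aligned}\tag{4.10}
$$

Near the origin, $F\sim r^{-p}$ and $\Lambda=O(r^p)$. The right column then shows that $r^{1-p}\alpha$ and $r^{1-p}G$ have finite limits. In particular $x_p$ is regular. Set

$$\gamma_p=\lim_{r\to0}r^{1-p}G.$$

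From (4.10),

$$\left[r(FG-\Lambda\alpha)\right]'=r\left(\Lambda^2+\kappa^2\alpha^2-4\rho hF^2\right).$$

The right side is the radial integrand of (4.6), so $\mathcal Q(x_p)=-2\pi\gamma_p$.

To find $\gamma_p$, we compare with the translation mode. By (2.2), the $p=1$ system is solved by

$$(F_1,\alpha_1,\Lambda_1,G_1)=(u',\,-2B,\,-2h',\,-4\rho h),\qquad F_1\sim 2q/r.$$

Define $U=FG_1+\Lambda\alpha_1$ and $W=F_1G+\Lambda_1\alpha$. Using (4.10) for both solutions,

$$U'=C-\frac prU,\qquad W'=C+\frac{p-2}rW,$$

with the same bilinear

$$C=\alpha G_1+\alpha_1G-\kappa^2\alpha\alpha_1-\Lambda\Lambda_1+2\rho(F\Lambda_1+F_1\Lambda)-4\rho hFF_1.$$

Subtracting gives

$$\left[r^{2-p}(U-W)\right]'=-2(p-1)\,r^{1-p}U.$$

As $r\to0$, we have $r^{2-p}W\to2q\gamma_p$, while $r^{2-p}U\to0$ because $p\le q$. Integration yields the exact identity

$$\boxed{\ \mathcal Q(x_p)=-\frac{4\pi(p-1)}{q}\int_0^\infty r^{1-p}\left(2\rho hF+B\Lambda\right)dr\ }\tag{4.11}$$

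The integrand is positive by (2.3) and (4.9). So the $p=1$ direction is null, and every $p\ge2$ direction is strictly negative. With (4.5), this proves the first two rows of (1.3) and completes (1.2).

The identity also explains the disagreement with [8]. That count imposes regularity on the components we call $\psi$ and $\lambda$, and solves for the other two. But (4.1) gives

$$\sqrt2\,\kappa\,\bar Q\chi=-G\,e^{-i(p-1)\theta},\qquad\text{so}\qquad|\chi|\propto\gamma_p\,r^{p-1-q}\quad(r\to0).$$

For $2\le p\le q$, this is not square integrable at the origin.

## 5. Matching with the monopole operators

We now add (2.5) over the modes (1.3), and include the classical charges. Upper signs refer to $k<0$ and lower signs to $k>0$. For $k=0$ the modes of section 4 are all zero modes, so both patterns are ground states, given the corresponding spectator masses.

### 5.1. $U(1)_k$ with general charges

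Field $i$ supplies $|n_i|q_J$ modes, all with $o=\pm\frac12$. Their spins sum to $-\frac12n_i|n_i|q_J^2$. Hence

$$
\text{spin}=-\tfrac12kq_J^2\mp\tfrac14q_J^2\sum_in_i|n_i|=-\tfrac12k_\pm q_J^2,\qquad R=\pm\tfrac12q_J\sum_i|n_i|.
$$

The charge under each unbroken $U(1)_j$, $j\ne1$, is $\mp\frac12|n_j|q_J$. This is row A of (1.1).

For $n_1=q_J=1$ there are no lifted core modes. If $|m_j|>|n_j|\max|\sigma|$, then (3.5) applies with either sign of the masses. Both states of [1] are thus recovered, for any $k$, as ground states in different mass chambers.

### 5.2. $U(N_c)_k$ SQCD

There are $\ell(N_f-N_c)$ spectators with $\nu=q$, and $\ell\tilde N_f$ with $\nu=-q$. Therefore

$$
\begin{aligned}
R&=\pm\tfrac12q\left[\ell^2-\ell(N_c-\ell)+\ell(N_f-N_c)+\ell\tilde N_f\right]\\
&=\pm q_J\left(\tfrac12(N_f+\tilde N_f)-N_c+\ell\right),\\[4pt]
\text{spin}&=-\tfrac12k\ell q^2\mp\tfrac14q^2\left[\ell^2+\ell(N_c-\ell)+\ell(N_f-N_c)-\ell\tilde N_f\right]\\
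&=-\tfrac12k_\pm\ell q^2.
\end{aligned}
$$

Each spectator flavor has $\ell q$ modes, so its charge is $\mp\frac12q_J$.

For $j\le N_c$, the unbroken generator is the charge of flavor $j$ minus the gauge charge of color $j$. Under it $\psi^a{}_i$ has $c=\delta_{ij}-\delta_{aj}$, and an antifundamental of color $a$ has $c=\delta_{aj}$. For $\ell<j\le N_c$, only the orientational blocks $(j,b)$ contribute, giving $\mp\frac12q_J$. For $j\le\ell$, the core blocks cancel in pairs, and the total is

$$kq\pm\tfrac12q\left[(N_c-\ell)+(N_f-N_c)-\tilde N_f\right]=\mp\tfrac12q_J+k_\pm q.$$

This is the flavor charge minus the gauge charge in row B of (1.1), which completes result 2.

In both families, suppose that $k_c>0$. The operator $X_+$ is gauge neutral at $k=-k_c<0$, and $X_-$ at $k=k_c>0$. In each case the Chern-Simons term selects the spin zero state belonging to the neutral operator.

As a check at small $k$, take $N_f=N_c\geq2$, $\tilde N_f=0$ and $q_J=1$. The internal motion is on $\mathbb{CP}^{N_c-1}$ with $k$ units of magnetic flux [10], and the supersymmetric states are its harmonic spinors. For $|k|\ge N_c/2$ they form a symmetric tensor of rank $|k|-N_c/2$, with the orientational Fermions all filled or all empty. This agrees with the rank $|k_\pm|$ found above, down to the singlet at $k=\mp k_c$. For $|k|<N_c/2$ there are no harmonic spinors, which illustrates the limits of the quadratic approximation.

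We have not determined the sign of $\mathcal Q$ when two colors have unequal non-zero windings. At $k=0$, filling the modes (4.2) with $J<0$ and emptying the rest gives each pair of colors the R-charge $\frac12(q_a+q_b)-|q_a-q_b|$, as the monopole operator requires. We conjecture that $k<0$ selects this pattern too.

## 6. The massless limit at $k=0$

Consider SQED with charges $\pm1$, $k=0$ and $q_J=1$. Its only spectator mode is non-normalizable. As noted in [1], one sign of the real mass gives a BPS doublet containing $X_+$, and the other gives one containing $X_-^\dagger$. It was proposed there that both persist at zero mass, in different Hilbert spaces.

We can take the limit explicitly. For a general spectator at $k=0$, let $\mathcal D$ be the off-diagonal part of (3.1). Then $H+m=\mathcal D-m\tau_3$ squares to $\mathcal D^2+m^2$, and the projector onto the sea is

$$\Pi(m)=\frac12\left(1-\frac{\mathcal D-m\tau_3}{\sqrt{\mathcal D^2+m^2}}\right).$$

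By the spectral theorem and dominated convergence, on every normalizable wavefunction

$$\lim_{m\to0^\pm}\Pi(m)=\tfrac12\left(1-{\rm sign}\,\mathcal D\pm\tau_3P_0\right).\tag{6.1}$$

Here ${\rm sign}\,0=0$, and $P_0$ projects onto the *normalizable* kernel of $\mathcal D$. By (3.2), $P_0$ has rank $|\nu|-1$.

The two limiting seas therefore differ in $|\nu|-1$ modes. At any $m\neq0$, their total particle numbers (3.4) differ by $|\nu|$. The remaining unit is lost to spatial infinity in the limit.

In SQED, $|\nu|=1$ and $P_0=0$, so the two limits coincide. The spectator scalar's dynamics depends only on $m^2$, and the other fields do not see $m$ at quadratic order. By Wick's theorem, all correlators of smeared fields in the two doublets have the same limit. These correlators determine the Hilbert space.

At this order, then, the massless limit gives **one doublet in one Hilbert space**. The $X_+$ state tends to the member with the supertranslation mode filled, and the $X_-^\dagger$ state to the member with it empty. The additional charges that distinguish them at $m\neq0$ cannot be detected at any fixed distance from the vortex.

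## Appendix A. Conventions and the form of $H$

With $D_\mu=\partial_\mu-iA_\mu$, $E_i=F_{ti}$ and $\epsilon^{t12}=1$, the Bosonic Lagrangian is

$$
\begin{aligned}
e^2\mathcal L={}&\tfrac12{\rm Tr}\left[E_i^2-B^2+(D_t\sigma)^2-(D_i\sigma)^2\right]+\tfrac\kappa2\epsilon^{\mu\nu\rho}\,{\rm Tr}\left(A_\mu\partial_\nu A_\rho-\tfrac{2i}3A_\mu A_\nu A_\rho\right)\\
&+\sum_j\left(|D_tQ_j|^2-|D_iQ_j|^2-|(\sigma+m_j)Q_j|^2\right)-\tfrac12{\rm Tr}\,(w+\kappa\sigma-\mu_Q)^2.
\end{aligned}
$$

Here $\mu_Q=\sum_in_i|Q_i|^2$ in A, and $\mu_Q=QQ^\dagger-\tilde Q^\dagger\tilde Q$ in B. The central charge is $Z=\zeta q_J+\sum_jm_jN_j$, where the particle number $N_j$ is minus the $U(1)_j$ charge.

The classical charges are well known [6,9]. From (2.1), the condensed field has $N=e^{-2}\int2\sigma\rho=-kq$. With $\beta=q-A_\theta$, so that $\beta'=-rB$, the spin is

$$\frac{2\pi}{e^2}\int_0^\infty\left(2\sigma\rho\beta+\sigma'\beta'\right)r\,dr=\frac{2\pi}{e^2}\left[r\sigma'\beta+\tfrac\kappa2\beta^2\right]_0^\infty=-\tfrac12kq^2.$$

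In the Dirac Hamiltonian, the potential $A_t=\sigma$ cancels the mass $\sigma$ on one spin component and doubles it on the other. Which component is which can be checked with the broken supercharge, which must give the zero mode

$$(\lambda,\xi,\psi,\chi)=\left(\sqrt2\,D\sigma,\ \sqrt2\,B,\ DQ,\ -2\sigma Q\right).$$

Insert this in (2.4), for a general non-Abelian vortex of the condensed flavors. The first row vanishes because $B+QQ^\dagger-\kappa\sigma=w$. The third vanishes by the Leibniz rule, and the fourth because $\bar DDQ=-2BQ$.

For the second row, use $\bar DD\sigma=D_i^2\sigma-[B,\sigma]$ and Gauss' law, $D_i^2\sigma=\kappa B+\{\sigma,QQ^\dagger\}$. The row reduces to $-\sqrt2\,[\sigma,B+QQ^\dagger]=0$.

The third and second rows confirm the terms $-2\sigma\psi$ and $-2[\sigma,\xi]$, respectively. In the Abelian case, (2.4) agrees with eq. (3.6) of [8], up to sign and phase conventions.
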